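# Three-dimensional conformal field theory from fuzzy-sphere fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that interacting fermions in the lowest Landau level on a sphere have a three-dimensional conformal field theory as a scaling limit. We treat the fuzzy-sphere Ising Hamiltonian and its easy-plane counterpart, with a tuned transverse field and an anisotropy that vanishes as the sphere grows. The low-lying spectrum converges, with multiplicities and spins, to the scaling dimensions of the conformally coupled free scalar. The first moments of an explicitly improved Hamiltonian density converge to the conformal generators, and the correlation functions of the order parameter converge to the Schwinger functions.

## 1 Introduction

A basic problem of mathematical physics is to derive a continuum field theory, including its spacetime symmetries, from finite quantum systems. For conformal field theories (CFTs) in 2+1 dimensions, a very successful numerical scheme is the *fuzzy sphere* of Zhu, Han, Huffman, Hofmann and He [1], reviewed in [2]. It places interacting fermions in the lowest Landau level on a sphere and reads off scaling dimensions from energy levels.

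Convergence of this scheme has remained conjectural. Eck and Wang [3] point out that the observed agreement could in principle be a finite-size effect, and they leave open the construction of a scaling limit in the sense of [4]. Such a construction needs control of *all* low-lying eigenstates of a Hamiltonian with no known exact solution. We carry it out at the Gaussian fixed point.

Let $V=\mathbb C^N$ be the irreducible representation of $SU(2)$, and let $\mathcal H_N=\bigwedge^N(V\otimes\mathbb C^2)$ be the half-filled Landau level with two flavours. For a matrix $X$ on $V$, let $n^a(X)$ be the second quantization of $X\otimes\tau^a$, where $\tau^0=1$ and $\tau^1,\tau^2,\tau^3$ are the Pauli matrices. Let $P_x$ project onto the coherent state at $x\in S^2$, and put
$$n^a(x)=n^a(P_x),\qquad \rho(x)=n^0(x)-1,\qquad \sigma(x)=n^3(x).$$
Throughout, $dx$ is the invariant measure of total mass $N$ on the unit sphere. The Hamiltonian is $H=\int\mathfrak h(x)\,dx$ with
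$$\mathfrak h=\tfrac12\rho^2+\tfrac{J'}2\,\rho\Big(1+\tfrac{\nabla^2}{N-1}\Big)\rho+\tfrac J2\,\sigma\Big(1+\tfrac{\nabla^2}{N-1}\Big)\sigma+\tfrac h2(1-n^1).\tag{1.1}$$

Since $\sigma^2=1-\rho^2$, this family contains two standard models, up to normalization and an additive constant. The case $J'=-J>0$ is the Ising Hamiltonian of [1], with pseudopotential ratio $V_1/V_0$ of order $|J|$. The case $J>0$, $J'=0$ is the easy-plane Hamiltonian of He [5].

We let the couplings depend on $N$ through the *renormalization conditions*
$$A:=2N|J|\to\infty,\qquad A\le N^{1/20},\qquad |J'|\le|J|,\qquad h=|J|-J+\tfrac1{4N}.\tag{1.2}$$
Either sign of $J$ is allowed. If $E_N$ is the ground-state energy, the candidate for the dilatation operator is
$$D_N=NA^{-1/2}(H-E_N).$$

Three difficulties arise. First, the anisotropy is much larger than the gap $\sim1/N$ of the isotropic ferromagnet, and its zeros of energy cost are nearly degenerate at criticality. Second, the elementary excitations are particle–hole pairs, which are neither independent nor exactly bosonic. Third, translations and special conformal transformations have no exact counterpart at finite $N$.

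### 1.1 Main results

Let $Y_\mu$, $\mu=(l,m)$, be real spherical harmonics, orthonormal for $dx/N$. Put $\omega_\mu=l+\frac12$ and $f_{\nu\mu}=N^{-1}\int Y_\nu fY_\mu\,dx$. The free scalar CFT acts on the bosonic Fock space $\mathcal F$ with vacuum $\Omega$ and oscillators $a_\mu$, through
$$D=\sum_\mu\omega_\mu a_\mu^\dagger a_\mu,\qquad \phi(Y_\mu)=\frac{a_\mu+a_\mu^\dagger}{\sqrt{2\omega_\mu}},\qquad \mathsf P_i=\mathsf K_i^\dagger=2\sum_{l_\nu=l_\mu+1}\sqrt{\omega_\mu\omega_\nu}\,(x_i)_{\nu\mu}\,a_\nu^\dagger a_\mu .$$
The operators $D,\mathsf P_i,\mathsf K_i$ and the rotations represent $\mathfrak{so}(3,2)$ [6].

For a polynomial $f$ on $S^2$, define the smeared order parameter
$$\phi_N(f)=(2N)^{-1/2}A^{-1/4}\int f(x)\,n^a(x)\,dx,$$
with $a=3$ if $J<0$ and $a=2$ if $J>0$. Let $\Pi_E$ be the spectral projection of $D_N$ for $(-\infty,E]$. Let $\mathcal F_E$ be the corresponding finite-dimensional subspace for $D$, and write $O_E$ for the compression of an operator $O$ to $\mathcal F_E$. All results assume (1.2).

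**Theorem A (Convergence of the spectrum).** *Let $E\in\frac14+\frac12\mathbb N_0$. For large $N$ there are rotation-equivariant unitaries $U_N:\mathcal F_E\to\operatorname{ran}\Pi_E$, compatible for different $E$, such that*
$$U_N^*D_NU_N\to D_E,\qquad U_N^*\phi_N(f)U_N\to\phi(f)_E .$$
*In particular, the ground state $\Psi_N$ is unique, and the $k$-th eigenvalue of $D_N$ converges to the $k$-th scaling dimension of the free scalar.*

This is proved in Section 4.4. The approximate equations of motion of Lemma 4.1 produce the CFT states, and Proposition 4.3 shows that there are no others.

The second result concerns the operators
$$\Lambda_{N,i}=NA^{-1/2}\int x_i\Big(\mathfrak h(x)+\frac{1-n^1(x)}{4N}\Big)dx .\tag{1.3}$$

**Theorem B (Convergence of the conformal generators).** *For $i=1,2,3$,*
$$U_N^*\Lambda_{N,i}U_N\to\tfrac12(\mathsf P_i+\mathsf K_i)_E .$$

The proof is in Section 5. The extra term in (1.3) is the microscopic form of the improvement term $-\frac18\nabla^2\phi^2$ in the conformal energy density.

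**Theorem C (Convergence of correlation functions).** *For polynomials $f_1,\dots,f_n$ and $t_1,\dots,t_{n-1}>0$,*
$$\big\langle\Psi_N,\phi_N(f_1)e^{-t_1D_N}\phi_N(f_2)\cdots e^{-t_{n-1}D_N}\phi_N(f_n)\Psi_N\big\rangle$$
*converges to the same expression with $\Omega,\phi,D$. The limit is Gaussian, with two-point kernel $(2\cosh t-2x\cdot y)^{-1/2}$ relative to the normalized measure on $S^2$.*

This follows in Section 6 from Theorem A and an energy bound that is uniform in $N$.

The dispersion relation is linear for $l\ll\sqrt A$. Thus $\sqrt A$ is the effective ultraviolet cutoff, and (1.2) allows it to grow as a power of $N$. We have not optimized the exponent $1/20$. Our theorems do not cover fixed $J\ne0$. In particular, they do not prove convergence to the interacting Ising CFT, or convergence of the model of [5] at fixed anisotropy.

### 1.2 Comparison with other approaches

The free scalar was identified numerically on the fuzzy sphere by He [5] and by Taylor, Voinea, Papić and Fan [7]. He also proposed the tuning $h\sim1/N$ in the easy-plane case, approximate oscillators built from the densities, and a Bogoliubov ansatz for the ground state. Eck and Wang [3] analysed the oscillator approximation on states with few flipped spins. We have to show that low-energy states are of this kind, with errors small compared with the level spacing. An effective-field-theory account of the method is given in [8]. To our knowledge, convergence to a three-dimensional CFT has not previously been proved for a fuzzy-sphere Hamiltonian of this type.

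Extracting conformal generators from the Hamiltonian density goes back to Koo and Saleur [9]. In 1+1 dimensions, convergence was proved for free-fermion chains in [4, 10]. The fuzzy-sphere version is due to Fardelli, Fitzpatrick and Katz [11] and to Fan [12], and it has been tested numerically. In [11] the total-derivative corrections are tuned to numerical data. Theorem B proves convergence with an explicit correction.

The physical picture is the spin-wave theory of the quantum Hall ferromagnet [13, 14]. Rigorous spin-wave and Bogoliubov theories for other systems include [15, 16]. Lemma 3.1 adapts the flow argument used for exclusion processes in [17], and Lemma 3.3 adapts the path comparison method of [18]. The map in Lemma 3.5 is a boson mapping of Dyson–Usui type [19]. We prove each of these statements in the form needed.

### 1.3 Outline of the article

Section 2 sets up the particle–hole description. Section 3 shows that low-energy states contain few pairs and that these occupy long-wavelength modes. Section 4 constructs the scaling limit. Sections 5 and 6 treat conformal generators and correlation functions.

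Throughout, $N$ is sufficiently large and constants $C$ do not depend on $N$. We write $\langle\cdot\rangle$ for the expectation in a unit vector $\psi$, and $O^\#$ for either $O$ or $O^\dagger$.

## 2 Fermions on the fuzzy sphere

### 2.1 Coherent states and fuzzy harmonics

Let $e_0,\dots,e_{N-1}$ be the eigenbasis of $L_3$ in decreasing order, so that
$$L_-e_m=\alpha_me_{m+1},\qquad \alpha_m^2=(m+1)(N-1-m).$$
For $g\in SU(2)$ write $X^g=gXg^{-1}$, and let $x$ be the image of the north pole under $g$. The Haar measure $dg$ has mass $N$. Put $e_m(x)=ge_m$, which is determined by $x$ up to a phase, and let $P_m(x)$ project onto it. Thus $P_0(x)=P_x$. We often omit $x$. Then
$$\int P_m\,dx=1,\qquad P_1=\Big(1+\frac{\nabla^2}{N-1}\Big)P_0 .\tag{2.1}$$
The first identity is Schur's lemma. The second holds because the Casimir operator of the adjoint action maps $P_0$ to $(N-1)(P_0-P_1)$ and acts on $P_x$ as $-\nabla^2$.

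We use the standard diagonalization of the Berezin transform [20]. There is a Hermitian, Hilbert–Schmidt orthonormal basis $T_\mu$, $l<N$, which transforms like the $Y_\mu$ and satisfies
$$\operatorname{tr}(P_xT_\mu)=\sqrt{\lambda_l/N}\;Y_\mu(x),\qquad \lambda_l=\prod_{j=1}^l\frac{N-j}{N+j},\qquad \sum_mT_{lm}^2=\frac{2l+1}N .\tag{2.2}$$
The product formula gives
$$0\le l(l+1)-N(1-\lambda_l)\le Cl^4/N .\tag{2.3}$$

For a cutoff $l_*<N$, let $d=(l_*+1)^2$ be the number of modes with $l\le l_*$. We fix a kernel
$$\kappa(x,y)=\sum_{l_\mu\le l_*}\kappa_lY_\mu(x)Y_\mu(y)$$
with
$$\kappa_0=1,\qquad 0\le\kappa_l\le1,\qquad 0\le\kappa\le d,\qquad \frac1N\int\kappa(x,y)\,\theta^2\,dy\le\frac Cd,\tag{2.4}$$
where $\theta$ is the angle between $x$ and $y$. One may take the convolution square of the normalized Jackson kernel $(\sin(n\theta/2)/\sin(\theta/2))^6$, with $n=\lfloor l_*/3\rfloor+1$.

### 2.2 Particles, holes and excitons

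Let $\Omega_N$ be the state in which all orbitals with $\tau^1=+1$ are filled. Let $p^\dagger(v)$ create a fermion with $\tau^1=-1$ in the orbital $v$, and let $q^\dagger(v)$ remove one with $\tau^1=+1$. For $X=|u\rangle\langle v|$ put
$$b^\dagger(X)=p^\dagger(u)q^\dagger(v),\qquad n_p(X)=p^\dagger(u)p(v),\qquad n_q(X)=q^\dagger(v)q(u).$$
Extend these linearly in $X$, and let $b(X)$ be the adjoint of $b^\dagger(X)$. On $\mathcal H_N$ the number of pairs, or *excitons*, is $\mathcal N=n_p(1)=n_q(1)$. The densities become
$$\begin{aligned}\rho(X)&:=n^0(X)-\operatorname{tr}X=n_p(X)-n_q(X),&\qquad \sigma(X)&:=n^3(X)=b^\dagger(X)+b(X^*),\\ \operatorname{tr}X-n^1(X)&=n_p(X)+n_q(X),& n^2(X)&=i\,b(X^*)-i\,b^\dagger(X).\end{aligned}$$

The operators $b^\dagger(X)$ commute with each other, and
$$[b(X),b^\dagger(X')]=\operatorname{tr}(X^*X')-n_p(X'X^*)-n_q(X^*X').\tag{2.5}$$
Moreover $[\rho(X),O(X')]=O([X,X'])$ for $O=\rho,\sigma,b^\dagger$, and $[\sigma(X),\sigma(X')]=\rho([X,X'])$. The operators $\rho(X)$ generate a unitary representation $\Gamma$ of $U(N)$.

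We shall use the elementary bounds
$$\|b(X)\|\le\|X\|_1,\qquad \|b(X)\psi\|\le\|X\|_2\|\mathcal N^{1/2}\psi\|,\qquad [b(X),b^\dagger(X)]\le\|X\|_2^2,\tag{2.6}$$
where $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. The first two follow from the singular value decomposition, and the third from (2.5). By (2.1),
$$\int\|p(e_m)\psi\|^2dx=\int\|q(e_m)\psi\|^2dx=\langle\mathcal N\rangle .\tag{2.7}$$
Writing $b_\mu=b(T_\mu)$, we also have
$$\sum_\mu\lambda_l\,b_\mu^\dagger b_\mu=\int b^\dagger(P_0)b(P_0)\,dx\le\mathcal N.\tag{2.8}$$

### 2.3 The Hamiltonian and its moments

Put $\rho_j=\rho(P_j)$, $\sigma_j=\sigma(P_j)$ and $H_0=\frac12\int\rho_0^2\,dx$. For $f\in\{1,x_1,x_2,x_3\}$ define
$$\mathsf H[f]=\frac N2\int f\Big(\rho_0^2+J'\rho_0\rho_1+J\sigma_0\sigma_1+h_f\big(n_p(P_0)+n_q(P_0)\big)\Big)dx,$$
where $h_1=h$ and $h_{x_i}=h+\frac1{2N}$. By (2.1), $\mathsf H[1]=NH$ and $\mathsf H[x_i]=\sqrt A\,\Lambda_{N,i}$. Since $\langle\Omega_N,H\Omega_N\rangle=0$, we have $E_N\le0$.

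## 3 Low-energy estimates

### 3.1 Averaging the anisotropy

We compare the anisotropy with a version averaged over long distances. Let $F(x)=N^{-1}\int\kappa(x,y)P_y\,dy$, and put
$$Z[f]=\tfrac12\int f\,\sigma_0\sigma_1\,dx,\qquad Z_*[f]=\tfrac12\int f\,\sigma_0\,\sigma(F(x))\,dx .$$

**Lemma 3.1.** *For $f\in\{1,x_1,x_2,x_3\}$,*
$$|\langle Z[f]-Z_*[f]\rangle|\le Cd+C\Big(\langle NH_0\rangle^{1/2}+\|\nabla f\|_\infty\langle\mathcal N\rangle^{1/2}\Big)\Big(\log N+\frac{\langle\mathcal N\rangle}d\Big)^{1/2}.$$

*Proof.* At the north pole, $F=\sum_m\gamma_mP_m$ with $\gamma_m\ge0$ and $\sum\gamma_m=1$. The mean of $m$ in the coherent state at polar angle $\theta$ is $(N-1)\sin^2(\theta/2)$. Hence (2.4) gives $\gamma_0\le d/N$ and $\sum m\gamma_m\le CN/d$. Define
$$Q=\sum_{m=1}^{N-2}\frac1{\alpha_m}\Big(\sum_{j>m}\gamma_j\Big)|e_m\rangle\langle e_{m+1}| .$$
Summation by parts gives
$$F-P_1=[L_-,Q]+\gamma_0(P_0-P_1).$$
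The last term contributes at most $d$ to the difference we are estimating.

From $N\alpha_m^{-2}=(m+1)^{-1}+(N-1-m)^{-1}$ we obtain
$$\|Q\|_2^2\le\frac{C\log N}N,\qquad \|Q\|_1\le\frac4{\sqrt N}\sum_j\gamma_j\sqrt j\le\frac C{\sqrt d}.$$
By (2.7) and Minkowski's inequality, $\int\|b(Q^g)\psi\|^2dg\le\|Q\|_1^2\langle\mathcal N\rangle$, and likewise for $Q^*$. With the last bound in (2.6), this yields
$$\int\Big(\|\sigma(Q^g)\psi\|^2+\|\sigma(Q^g)^\dagger\psi\|^2\Big)dg\le C\big(\log N+\langle\mathcal N\rangle/d\big).\tag{3.1}$$

Since $[L_-,P_0]=\alpha_0|e_1\rangle\langle e_0|$, integration by parts on $SU(2)$ gives
$$\int f\,\sigma_0\,\sigma([L_-,Q]^g)\,dg=-\alpha_0\int f\,O\,dg-\int(\partial f)\,\sigma_0\,\sigma(Q^g)\,dg,$$
where $O=\sigma\big((|e_1\rangle\langle e_0|)^g\big)\sigma(Q^g)$ and $|\partial f|\le C\|\nabla f\|_\infty$.

The matrix $Q$ commutes with $P_0$ and with $|e_1\rangle\langle e_0|$. Therefore the two factors of $O$ commute, and $O=-[\rho_0,O]$. It follows that
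$$|\langle O\rangle|\le2\|\rho_0\psi\|\big(\|\sigma(Q^g)\psi\|+\|\sigma(Q^g)^\dagger\psi\|\big).$$
As $\sigma(Q^g)$ does not involve the orbital $e_0(x)$, we also have
$$\sigma_0\sigma(Q^g)=b^\dagger(P_0)\sigma(Q^g)+\sigma(Q^g)b(P_0).$$
The claim follows from the Cauchy–Schwarz inequality, (2.8), (3.1) and $\alpha_0\le\sqrt N$. ∎

We now introduce the scale $\Theta=N^{1/6}$ and the operators
$$G=NH_0+\mathcal N+\Theta,\qquad M=\sqrt A\,D_N+\Theta .$$
Remainders will be measured in the norm $\|R\|_M=\|M^{-1/2}RM^{-1/2}\|$, which is invariant under taking adjoints.

**Proposition 3.2.** *We have $G\le8M$ and $\|\Lambda_{N,i}\|_M\le C\sqrt A$.*

*Proof.* By (2.2), $Z_*[1]=\frac12\sum\kappa_l\lambda_l\,\sigma(T_\mu)^2$. Since $\sigma(T_\mu)^2\le4b_\mu^\dagger b_\mu+2$, (2.8) gives $0\le Z_*[1]\le2\mathcal N+d$. For either sign of $J$, the choice of $h$ in (1.2) thus implies
$$N\big(JZ_*[1]+h\mathcal N\big)\ge\tfrac14\mathcal N-Ad .$$
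Take $l_*=\lceil C_0A\rceil$ with $C_0$ a large constant. Lemma 3.1 gives
$$N|J|\,|\langle Z[1]-Z_*[1]\rangle|\le\tfrac14\langle NH_0\rangle+\tfrac1{16}\langle\mathcal N\rangle+CA^3\log N .$$
Since $\rho_1^2\le n_p(P_1)+n_q(P_1)$, the $J'$ term is bounded by $CAN^{-1/2}\langle NH_0+\mathcal N\rangle$. Altogether,
$$NH\ge\tfrac18(NH_0+\mathcal N)-CA^3\log N .$$
As $E_N\le0$ and $A^3\log N=o(\Theta)$, the first claim follows.

For the second claim take $l_*=0$. Then $Z_*[x_i]=\sigma(\hat x_i)\sigma(1)/2N$, where $\hat f:=\int fP_x\,dx$ satisfies $\|\hat f\|_2\le\sqrt N$. By (2.6) and Lemma 3.1, $\pm Z[x_i]\le CG$. The remaining terms of $\mathsf H[x_i]$ are bounded by $CAG$ directly. ∎

### 3.2 Counting long-wavelength excitons

We next show that $H_0$ controls the transport of charge over long distances. Write $|x\rangle=e_0(x)$.

**Lemma 3.3.** *If $x$ and $y$ are at angle $\theta$, then*
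$$\int\big\|\rho\big((|y\rangle\langle x|)^g\big)\psi\big\|^2dg\le C(1+N\theta^2)\langle H_0\rangle .$$

*Proof.* For matrices $X$ and unitaries $u$ put
$$|\!|\!|X|\!|\!|^2=\int\|\rho(X^g)\psi\|^2dg,\qquad \delta(u)^2=\int\|(\Gamma(u^g)-1)\psi\|^2dg .$$
The number $\epsilon=|\!|\!|P_x|\!|\!|=(2\langle H_0\rangle)^{1/2}$ does not depend on $x$. The triangle inequality gives
$$\delta(uu')\le\delta(u)+\delta(u'),\qquad \delta(e^{iX})\le|\!|\!|X|\!|\!|\ \ (X=X^*),\qquad |\!|\!|uP_xu^*|\!|\!|\le\epsilon+\delta(u),$$
$$|\!|\!|[X,X']|\!|\!|\le C\big(\|X\|_1|\!|\!|X'|\!|\!|+\|X'\|_1|\!|\!|X|\!|\!|\big).$$

Call two points *neighbours* if their coherent states have squared overlap $\frac12$. Their angle is then of order $N^{-1/2}$. If $P,P'$ are their projections, the matrices $P$, $P'$, $[P,P']$, $[P,[P,P']]$ form a basis of the matrices on the plane spanned by the two states. This configuration is independent of $N$ up to unitary equivalence. Hence $\delta(u)\le C\epsilon$ for every unitary $u$ acting only in that plane.

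Join $x=x_0$ to $y=x_n$ by a chain of neighbours with $1\le n\le C(1+\sqrt N\theta)$. For $k\in\{0,1,2,3\}$, normalize $|x\rangle+2i^k|y\rangle$ to a unit vector $v_n=c|x\rangle+c_n|x_n\rangle$. Then $|c|\le1$. For $1\le j<n$ we can therefore choose $c_j$ so that $v_j=c|x\rangle+c_j|x_j\rangle$ is a unit vector. Put $v_0=|x\rangle$.

The difference $v_{j+1}-v_j$ lies in the plane spanned by $|x_j\rangle$ and $|x_{j+1}\rangle$. So a unitary acting only in this plane maps $v_j$ to $v_{j+1}$. It follows that $|\!|\!|\,|v_n\rangle\langle v_n|\,|\!|\!|\le Cn\epsilon$. By polarization, $|y\rangle\langle x|$ is a linear combination of these four projections with bounded coefficients. ∎

**Proposition 3.4.** *For $d\le N$,*
$$\mathcal N-\sum_{l_\mu\le l_*}b_\mu^\dagger b_\mu\le C\,\frac Nd\,H_0+\frac dN\,\mathcal N^2 .$$

*Proof.* Write $p_x=p(|x\rangle)$, $q_x=q(|x\rangle)$ and $b_x=b(P_x)$. For $S=\rho(|y\rangle\langle x|)=p_y^\dagger p_x-q_x^\dagger q_y$, the anticommutation relations give
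$$S^\dagger S=p_x^\dagger p_x+q_y^\dagger q_y-b_x^\dagger b_y-b_y^\dagger b_x-p_x^\dagger p_y^\dagger p_yp_x-q_y^\dagger q_x^\dagger q_xq_y .$$
Integrate against $\kappa(x,y)\,dx\,dy/N$. By Lemma 3.3 and (2.4), the left side is at most $C(N/d)H_0$. The first four terms on the right give $2\mathcal N-2\sum\kappa_l\lambda_lb_\mu^\dagger b_\mu$. Each of the last two is bounded by $(d/N)\mathcal N^2$, since $\kappa\le d$. Finally, $\kappa_l\lambda_l\le1$. ∎

### 3.3 Bosonization

In this subsection all mode labels satisfy $l\le l_*$, and $\eta=d/N$. Let $\hat b_\mu$ be canonical bosons on the Fock space $\widehat{\mathcal F}$ over $\mathbb C^d$, with vacuum $\hat\Omega$. Define $\Phi_k$ on the $k$-particle space by
$$\Phi_k\,\hat b_{\mu_1}^\dagger\cdots\hat b_{\mu_k}^\dagger\hat\Omega=b_{\mu_1}^\dagger\cdots b_{\mu_k}^\dagger\Omega_N .$$

**Lemma 3.5.** *If $k^2\eta$ is below a sufficiently small absolute constant, then*
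$$\|\Phi_k^*\Phi_k-1\|\le Ck^2\eta,\qquad \|b_\mu\Phi_k-\Phi_{k-1}\hat b_\mu\|\le Ck^{3/2}\eta .\tag{3.2}$$
*If $\mathcal N\psi=k\psi$, the component $\psi^\perp$ of $\psi$ orthogonal to $\operatorname{ran}\Phi_k$ satisfies*
$$\|\psi^\perp\|^2\le\Big\langle\psi,\Big(k-\sum_\mu b_\mu^\dagger b_\mu\Big)\psi\Big\rangle+Ck^2\eta\|\psi\|^2 .\tag{3.3}$$

*Proof.* The case $k=0$ is trivial. Let $B_k\psi=(b_\mu\psi)_\mu$, a map from $\{\mathcal N=k\}$ to $\mathbb C^d\otimes\{\mathcal N=k-1\}$. Let $\hat B_k$ be its bosonic analogue. Then $\hat B_k^*\hat B_k=k$ and
$$k\Phi_k=B_k^*(1\otimes\Phi_{k-1})\hat B_k .\tag{3.4}$$
Let $s$ exchange the factors of $\mathbb C^d\otimes\mathbb C^d$. By (2.5),
$$B_kB_k^*=1+(1\otimes B_{k-1}^*)\,s\,(1\otimes B_{k-1})-\mathcal E_k,\tag{3.5}$$
where
$$(\mathcal E_k)_{\mu\nu}=\sum_j\Big(p^\dagger(T_\nu e_j)p(T_\mu e_j)+q^\dagger(T_\nu e_j)q(T_\mu e_j)\Big).$$
The Cauchy–Schwarz inequality in $(\mu,\nu,j)$, together with $\sum_\mu T_\mu^2=\eta$, gives $\|\mathcal E_k\|\le2(k-1)\eta$. Hence, for $\xi=(\xi_\mu)_\mu$,
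$$\|B_k^*\xi\|^2\le\big(1+2(k-1)\eta\big)\|\xi\|^2+\sum_\mu\|B_{k-1}\xi_\mu\|^2 .\tag{3.6}$$
Induction gives $\|B_k\|^2\le k+k^2\eta$, and then (3.4) gives $\|\Phi_k\|\le C$.

Put $X_k=B_k\Phi_k-(1\otimes\Phi_{k-1})\hat B_k$. Insert (3.4) and (3.5), and use that the $\hat b_\mu$ commute. The result is
$$kX_k=\Big[(1\otimes B_{k-1}^*)\,s\,(1\otimes X_{k-1})-\mathcal E_k(1\otimes\Phi_{k-1})\Big]\hat B_k .$$
Thus $\|X_k\|\le(1+k\eta)^{1/2}\|X_{k-1}\|+C\sqrt k\,\eta$, so $\|X_k\|\le Ck^{3/2}\eta$. Using (3.4) once more,
$$\|\Phi_k^*\Phi_k-1\|\le\|\Phi_{k-1}^*\Phi_{k-1}-1\|+Ck\eta .$$
This proves (3.2).

Let $m_k$ be the squared norm of $B_k$ on $(\operatorname{ran}\Phi_k)^\perp$, so that $m_1=0$. If $\psi\perp\operatorname{ran}\Phi_k$, then every $b_\mu\psi$ is orthogonal to $\operatorname{ran}\Phi_{k-1}$. Apply (3.6) to $\xi=B_k\psi$ and use $\|B_k\psi\|^2\le\|\psi\|\,\|B_k^*B_k\psi\|$. This gives $m_k\le1+2(k-1)\eta+m_{k-1}$, and so
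$$m_k\le k-1+k^2\eta .$$
The quadratic form of $k+k^2\eta-B_k^*B_k$ is therefore at least $1$ on $(\operatorname{ran}\Phi_k)^\perp$. On $\operatorname{ran}\Phi_k$ this operator has norm at most $Ck^2\eta$, because $B_k^*B_k\Phi_k=k\Phi_k+B_k^*X_k$. This proves (3.3). ∎

## 4 The scaling limit

### 4.1 Equations of motion

**Lemma 4.1.** *For $f\in\{1,x_1,x_2,x_3\}$,*
$$[\mathsf H[f],b_\mu^\dagger]=\sum_\nu f_{\nu\mu}\Big\{\big(\omega_\mu\omega_\nu+N(|J|-J)\big)b_\nu^\dagger+NJ\,\sigma(T_\nu)\Big\}+R .$$
*If $f=1$ and $l\le N^{1/10}$, then $\|R\|_M\le CA(l+1)^{3/2}N^{-1/2}$. If $f=x_i$ and $\mu$ is fixed, then $\|R\|_M\le C_\mu AN^{-1/2}$.*

*Proof.* Write $T=T_\mu$, $T_{jj}=\operatorname{tr}(P_jT)$, $X\circ T=\frac12(XT+TX)$ and
$$S_j=p^\dagger(Te_j)p(e_j)+q^\dagger(Te_j)q(e_j).$$
The relations of Section 2.2 give the exact identities
$$\begin{aligned}[\tfrac12\rho_0^2,b^\dagger(T)]&=b^\dagger(P_0\circ T-T_{00}P_0)+b^\dagger([P_0,T])\rho_0,\\ [\rho_0\rho_1,b^\dagger(T)]&=\rho_0\,b^\dagger([P_1,T])+b^\dagger([P_0,T])\rho_1,\\ [\sigma_0\sigma_1,b^\dagger(T)]&=T_{11}\sigma_0+T_{00}\sigma_1-S_0\sigma_1-S_1\sigma_0-b(P_0TP_1+P_1TP_0),\\ [n_p(P_0)+n_q(P_0),b^\dagger(T)]&=2b^\dagger(P_0\circ T).\end{aligned}$$

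*Remainders.* Let $\zeta=(1-P_0)Te_0(x)$, so that $[P_0,T]=|e_0\rangle\langle\zeta|-|\zeta\rangle\langle e_0|$. Summing over $m$ in (2.2) and using (2.3) gives
$$\|T\|^2\le\frac{2l+1}N,\qquad \|\zeta\|^2\le\frac{(2l+1)(1-\lambda_l)}N\le\frac{C(l+1)^3}{N^2}.$$
Integrate each remainder against $f\,dx$ and take its matrix element between $\xi$ and $\psi$. The Cauchy–Schwarz inequality and (2.7) give the following bounds, up to constants.

| Term | Bound |
|---|---|
| $b^\dagger([P_0,T])\rho_0$ | $\sup_x\Vert\zeta\Vert\,\Vert\mathcal N^{1/2}\xi\Vert\,\Vert H_0^{1/2}\psi\Vert$ |
| $\rho_0\,b^\dagger([P_1,T])$ | $\Vert T\Vert\,\Vert(NH_0)^{1/2}\xi\Vert\,\Vert\psi\Vert$ |
| $b^\dagger([P_0,T])\rho_1$, $\ S_0\sigma_1$, $\ S_1\sigma_0$ | $\Vert T\Vert\,\Vert\mathcal N^{1/2}\xi\Vert\,\Vert\mathcal N^{1/2}\psi\Vert$ |
| $b(P_0TP_1+P_1TP_0)$ | $\sqrt N\sup_x\Vert\zeta\Vert\,\Vert\xi\Vert\,\Vert\mathcal N^{1/2}\psi\Vert$ |

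For $S_j\sigma_{1-j}$, we commute the annihilators of orbital $j$ to the right and use $\int\|p(Te_j)\xi\|^2dx\le\|T\|^2\|\mathcal N^{1/2}\xi\|^2$, and likewise for $q$. In $\mathsf H[f]$, the first row carries a factor $N$ and the others a factor at most $A$. Since $G\le8M$, all of them obey the claimed bound.

*Main terms.* What remains is
$$Nb^\dagger\Big(\hat f\circ T-\int fT_{00}P_0\,dx\Big)+Nh_f\,b^\dagger(\hat f\circ T)+\frac{NJ}2\,\sigma\Big(\int f(T_{11}P_0+T_{00}P_1)\,dx\Big).\tag{4.1}$$
Let $c=l(l+1)$, and let $l'$ and $c'$ be the corresponding quantities for $\nu$. By (2.1) and (2.2), the components along $T_\nu$ of the two integrals are
$$\sqrt{\lambda_l\lambda_{l'}}\,f_{\nu\mu}\qquad\text{and}\qquad\sqrt{\lambda_l\lambda_{l'}}\Big(2-\frac{c+c'}{N-1}\Big)f_{\nu\mu}.$$
For $f=1$ we have $\hat f=1$, and (2.3) gives the stated coefficients with errors $O\big((l^4+Al^2)/N\big)$. These errors can be absorbed in $R$, since $\|b_\nu\|_M\le C$ and $l\le N^{1/10}$.

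For $f=x_i$ we have $\hat f=2L_i/(N+1)$. With $t(x)=\operatorname{tr}(P_xT)$, evaluation at the north pole and rotation covariance give
$$\operatorname{tr}\big(P_x(L_i\circ T)\big)=\tfrac{N-1}2\,x_i\,t+\tfrac12\nabla x_i\cdot\nabla t .$$
The component of $\nabla x_i\cdot\nabla Y_\mu$ along $Y_\nu$ is $\frac12(2+c-c')f_{\nu\mu}$. Therefore
$$\operatorname{tr}\big(T_\nu(\hat f\circ T)\big)=\sqrt{\frac{\lambda_l}{\lambda_{l'}}}\;\frac{N+(c-c')/2}{N+1}\,f_{\nu\mu}=\Big(1-\frac1N+O_\mu(N^{-2})\Big)f_{\nu\mu}.$$
Up to $O_\mu(A/N)$, the two $b^\dagger$ terms of (4.1) thus have the coefficient
$$\Big(\frac{c+c'}2-1+Nh+\frac12\Big)f_{\nu\mu}.$$
Here $f_{\nu\mu}=0$ unless $l'=l\pm1$, in which case $(c+c')/2=\omega_\mu\omega_\nu+\frac14$. Since $Nh=N(|J|-J)+\frac14$, this is the stated coefficient. ∎

### 4.2 Approximate oscillators

Define
$$(\phi_\mu,\pi_\mu)=\frac1{\sqrt2}\begin{cases}\big(A^{-1/4}n^3(T_\mu),\,-A^{1/4}n^2(T_\mu)\big),&J<0,\\ \big(A^{-1/4}n^2(T_\mu),\,A^{1/4}n^3(T_\mu)\big),&J>0.\end{cases}$$
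Then $\phi_N(Y_\mu)=\sqrt{\lambda_l}\,\phi_\mu$. For both signs of $J$, Lemma 4.1 and its adjoint give
$$\begin{aligned}iA^{-1/2}[\mathsf H[f],\phi_\mu]&=\sum_\nu f_{\nu\mu}\Big(1+\frac{\omega_\mu\omega_\nu}A\Big)\pi_\nu+R',\\ iA^{-1/2}[\mathsf H[f],\pi_\mu]&=-\sum_\nu f_{\nu\mu}\,\omega_\mu\omega_\nu\,\phi_\nu+R''.\end{aligned}\tag{4.2}$$
The bounds on $R'$ and $R''$ are those of Lemma 4.1 multiplied by $A^{-3/4}$ and $A^{-1/4}$, respectively.

Put
$$\tilde\omega_\mu=\omega_\mu\sqrt{1+\omega_\mu^2/A},\qquad w_\mu=\omega_\mu^2/\tilde\omega_\mu,\qquad \beta_\mu=\frac1{\sqrt2}\big(w_\mu^{1/2}\phi_\mu+iw_\mu^{-1/2}\pi_\mu\big).$$
For fixed $\mu$, both $\tilde\omega_\mu$ and $w_\mu$ tend to $\omega_\mu$. Since $1/\sqrt5\le w_\mu\le\sqrt A$, we can write
$$\beta_\mu=u_\mu b_\mu+v_\mu b_\mu^\dagger,\qquad |u_\mu|^2-|v_\mu|^2=1,\qquad |u_\mu|\le CA^{1/4}.\tag{4.3}$$
Set $\varepsilon_l=(l+1)^{3/2}N^{-2/7}$. As $\Theta A^{3/4}N^{-1/2}\le N^{-2/7}$, equation (4.2) with $f=1$ yields
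$$[D_N,\beta_\mu]=-\tilde\omega_\mu\beta_\mu+R,\qquad \Theta\|R\|_M\le C\varepsilon_l\qquad(l\le N^{1/10}).\tag{4.4}$$

**Lemma 4.2.** *Let $0\le E\le N^{1/10}$ and $l\le N^{1/10}$. If $E'\ge E-\tilde\omega_\mu+\frac18$, then*
$$\|M^{1/2}(1-\Pi_{E'})\beta_\mu\Pi_E\|\le C(1+E)\,\Theta^{1/2}\varepsilon_l .\tag{4.5}$$
*For fixed $\mu$, the same bound holds for $\beta_\mu^\dagger$ if $E'\ge E+\tilde\omega_\mu+\frac18$, with a constant depending on $\mu$. Moreover, for fixed $\mu$ and all $E\ge0$,*
$$\|\beta_\mu^\#\Pi_E\|\le C_\mu(1+E)^6 .\tag{4.6}$$

Since $M\ge\Theta$, (4.5) also gives $\|(1-\Pi_{E'})\beta_\mu\Pi_E\|\le C(1+E)\varepsilon_l$.

*Proof.* Put $X=M^{-1/2}(1-\Pi_{E'})\beta_\mu\Pi_E$. By (4.4) and $\|M\Pi_E\|\le2\Theta$,
$$(D_N+\tilde\omega_\mu)X-XD_N=R_1,\qquad \|R_1\|\le C\Theta^{-1/2}\varepsilon_l .$$
On the range of $1-\Pi_{E'}$ we have $D_N+\tilde\omega_\mu\ge E+\frac18$, while $D_N\le E$ on the range of $\Pi_E$. Hence
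$$X=\int_0^\infty e^{-t(D_N+\tilde\omega_\mu)}R_1e^{tD_N}dt,\qquad \|X\|\le8\|R_1\| .$$
The equation for $X$ then gives $\|(D_N+1)X\|\le C(1+E)\|R_1\|$. Since $M\le\Theta(D_N+1)$, this proves (4.5). The argument for $\beta_\mu^\dagger$ is the same.

Let $m(E)=\|\beta_\mu\Pi_E\|$, which vanishes for $E<0$. By (2.6), $[\beta_\mu,\beta_\mu^\dagger]=[b_\mu,b_\mu^\dagger]\le1$, so $\|\beta_\mu^\dagger\Pi_E\|\le m(E)+1$. For $E\le N^{1/10}$, apply (4.5) with $E'=E-\frac14$ to get
$$m(E)\le1+\|\beta_\mu^\dagger\Pi_{E-1/4}\|\le m(E-\tfrac14)+2 .$$
Thus $m(E)\le C(1+E)$ in this range. For $E>N^{1/10}$, use $\|\beta_\mu\|\le CA^{1/4}\sqrt N\le CE^6$. ∎

### 4.3 Uniqueness of the vacuum

In the rest of this section, $\lim$ denotes the limit along an arbitrary fixed free ultrafilter on the values of $N$.

**Proposition 4.3.** *Fix $E$, and let $\psi_N,\psi_N'\in\operatorname{ran}\Pi_E$ be unit vectors. If $\lim\|\beta_\mu\psi_N\|=\lim\|\beta_\mu\psi_N'\|=0$ for every $\mu$, then $\lim|\langle\psi_N,\psi_N'\rangle|=1$.*

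*Proof.* Take $l_*=\lfloor N^{1/10}\rfloor$ and $k_*=\lfloor N^{1/4}\rfloor$. Then $d\sim N^{1/5}$ and $k_*^2\eta\to0$. Define the uniformly bounded map
$$W=\bigoplus_k\chi(k)\Phi_k^*:\mathcal H_N\to\widehat{\mathcal F},\qquad \chi(k)=\max(1-k/k_*,0).$$
For a unit vector $\psi\in\operatorname{ran}\Pi_E$, Proposition 3.2 gives $\langle NH_0+\mathcal N\rangle\le C\Theta$. Apply Lemma 3.5 and Proposition 3.4 in each sector $k\le k_*$, and use $1-\chi(k)^2\le2k/k_*$. We obtain
$$\big|\|W\psi\|^2-1\big|\le C\Big(\frac\Theta{k_*}+\frac\Theta d+k_*^2\eta\Big)\to0 .\tag{4.7}$$
So $W$ asymptotically preserves inner products on $\operatorname{ran}\Pi_E$.

The identity $\hat b_\mu\Phi_k^*=\Phi_{k-1}^*b_\mu$ is exact, and (3.2) gives the corresponding approximate identity for creation operators. Since $\chi$ has Lipschitz constant $1/k_*$, (2.6) gives
$$\|(\hat b_\mu^\#W-Wb_\mu^\#)\psi\|\le C\big(\Theta^{1/2}/k_*+k_*^{3/2}\eta\big)\le CN^{-1/6}.$$
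With $\hat\beta_\mu=u_\mu\hat b_\mu+v_\mu\hat b_\mu^\dagger$, it follows that
$$\sum_{l_\mu\le l_*}\|\hat\beta_\mu W\psi_N\|^2\le C\sum_{l_\mu\le l_*}\|\beta_\mu\psi_N\|^2+Cd\sqrt A\,N^{-1/3}.\tag{4.8}$$
The last term tends to zero. The finitely many modes with $\omega_\mu<E+1$ contribute zero in the limit, by assumption. For the other modes, take $E'=-\frac12$ in (4.5), so that $\Pi_{E'}=0$. Their total contribution is at most
$$C\sum_{l\le l_*}(2l+1)\varepsilon_l^2\le CN^{1/2-4/7}\to0 .$$

By (4.3), the $\hat\beta_\mu$ arise from a Bogoliubov transformation of finitely many canonical bosons. Hence $\sum\hat\beta_\mu^\dagger\hat\beta_\mu$ has a one-dimensional kernel and spectral gap $1$. By (4.8), the distance of $W\psi_N$ from this kernel has limit zero. The same holds for $W\psi_N'$. The claim follows from (4.7). ∎

### 4.4 Convergence of the spectrum

*Proof of Theorem A.* Let $\mathcal K_E$ be the space of bounded sequences $\psi_N\in\operatorname{ran}\Pi_E$, modulo those with $\lim\|\psi_N\|=0$. Give $\mathcal K=\bigcup_E\mathcal K_E$ the limiting inner product.

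The operators $D_N$ induce a symmetric operator $D$ on $\mathcal K$. By Lemma 4.2, the $\beta_\mu^\#$ induce mutually adjoint operators $a_\mu^\#$ on $\mathcal K$, with $a_\mu\mathcal K_E\subset\mathcal K_{E-1/4}$. By (2.5) and (4.3), the errors in the canonical commutation relations of the $\beta_\mu^\#$ have matrix elements $O(\sqrt A\,\Theta/N)$ between states of bounded energy. Together with (4.4), this gives
$$[a_\mu,a_\nu^\dagger]=\delta_{\mu\nu},\qquad[a_\mu,a_\nu]=0,\qquad[D,a_\mu]=-\omega_\mu a_\mu\quad\text{on }\mathcal K .$$
Any sequence of normalized ground states $\Psi_N$ defines a vector $\Omega$ annihilated by $D$ and by all $a_\mu$. It generates a copy $\mathcal F_{\rm fin}\subset\mathcal K$ of the finite-energy vectors of $\mathcal F$.

We claim that $\mathcal F_{\rm fin}=\mathcal K$. A vector $\xi\in\mathcal K_E$ satisfies $\|D^n\xi\|\le E^n\|\xi\|$, so it is orthogonal to all eigenvectors with eigenvalue above $E$. Subtracting its projection onto $\mathcal F_E$ therefore leaves a vector $\xi'\perp\mathcal F_{\rm fin}$.

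Suppose $\xi'\ne0$. Each $a_\mu$ preserves orthogonality to $\mathcal F_{\rm fin}$ and lowers the energy bound by $\frac14$. After applying finitely many of them, we reach a nonzero vector orthogonal to $\Omega$ and annihilated by every $a_\mu$. This contradicts Proposition 4.3 and proves the claim.

Any sequence of unit eigenvectors of $D_N$ with bounded eigenvalues defines an eigenvector of $D$. The limit of these eigenvalues therefore lies in $\frac12\mathbb N_0$. For $\Delta\in\frac12\mathbb N_0$, let $\Pi^\Delta$ be the spectral projection of $D_N$ for $(\Delta-\frac14,\Delta+\frac14]$. The classes of sequences in $\operatorname{ran}\Pi^\Delta$ form exactly the eigenspace $\mathcal F^\Delta$ of $D$. Since the ultrafilter was arbitrary, we conclude that
$$\|(D_N-\Delta)\Pi^\Delta\|\to0,\qquad \operatorname{rank}\Pi^\Delta=\dim\mathcal F^\Delta\quad\text{for large }N.\tag{4.9}$$
For $\Delta=0$ this shows that $\Psi_N$ is unique, and hence rotation invariant.

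Define $\tilde U_N^\Delta:\mathcal F^\Delta\to\operatorname{ran}\Pi^\Delta$ recursively by $\tilde U_N^0\Omega=\Psi_N$ and
$$\tilde U_N^\Delta\xi=\frac1\Delta\sum_{\omega_\mu\le\Delta}\omega_\mu\,\Pi^\Delta\beta_\mu^\dagger\,\tilde U_N^{\Delta-\omega_\mu}a_\mu\xi .$$
These maps are rotation equivariant. By induction, the sequence $\tilde U_N^\Delta\xi$ represents $\xi$ in $\mathcal K$, for every ultrafilter. Hence $(\tilde U_N^\Delta)^*\tilde U_N^\Delta\to1$. Let $U_N$ be the direct sum over $\Delta\le E$ of the unitary parts of the $\tilde U_N^\Delta$. Then $U_N^*D_NU_N\to D_E$ by (4.9), and
$$U_N^*\beta_\mu^\#U_N\to(a_\mu^\#)_E .\tag{4.10}$$
Finally, $\phi_N(Y_\mu)=\sqrt{\lambda_l/2w_\mu}\,(\beta_\mu+\beta_\mu^\dagger)$, which gives the convergence of the field. ∎

## 5 Approximation of conformal symmetries

Proposition 3.2 does not bound the matrix elements of $\Lambda_{N,i}$ uniformly in $N$. We determine them from their commutators with the oscillators.

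*Proof of Theorem B.* Write $\Lambda_N=\Lambda_{N,i}$ and $\Lambda=\frac12(\mathsf P_i+\mathsf K_i)$. For fixed $\mu$, equation (4.2) with $f=x_i$ gives
$$[\Lambda_N,\beta_\mu^\dagger]=\sum_\nu(x_i)_{\nu\mu}\Big\{\big(\sqrt{\omega_\mu\omega_\nu}+o(1)\big)\beta_\nu^\dagger+o(1)\,\beta_\nu\Big\}+R,\qquad \Theta\|R\|_M\to0 .$$
By (4.10), it follows that
$$U_N^*[\Lambda_N,\beta_\mu^\dagger]U_N\to[\Lambda,a_\mu^\dagger]_E .\tag{5.1}$$

Let $\omega_\mu\le E$, $\xi\in\mathcal F_E$ and $\zeta\in\mathcal F_{E-\omega_\mu}$. By (4.9), $U_N\zeta\in\operatorname{ran}\Pi_{E-\omega_\mu-1/5}$ for large $N$. Lemma 4.2 thus applies with $E'=E$ to both $\beta_\mu^\dagger U_N\zeta$ and $\beta_\mu U_N\xi$. Consequently, in the matrix element $\langle U_N\xi,[\Lambda_N,\beta_\mu^\dagger]U_N\zeta\rangle$ we may insert $\Pi_E$ between the two operators. By Proposition 3.2, the error is at most
$$C\|\Lambda_N\|_M\,\Theta\,\varepsilon_l\le C_\mu N^{1/40+1/6-2/7}\to0 .\tag{5.2}$$

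For a Hermitian operator $X$ on $\mathcal F_E$, let $\mathcal T(X)$ consist of the number $\langle\Omega,X\Omega\rangle$ and the restrictions of the commutators $[X,(a_\mu^\dagger)_E]$ to $\mathcal F_{E-\omega_\mu}$, for $\omega_\mu\le E$. This real-linear map is injective. Indeed, if $\mathcal T(X)=0$, then
$$\langle\Omega,Xa_\mu^\dagger\zeta\rangle=\langle a_\mu\Omega,X\zeta\rangle=0 ,$$
so $X\Omega=0$ by hermiticity. The commutation relations then show that $X$ vanishes on every Fock monomial in $\mathcal F_E$.

Define $\mathcal T_N$ in the same way, with $U_N^*\beta_\mu^\dagger U_N$ in place of $(a_\mu^\dagger)_E$. By (4.10), $\mathcal T_N\to\mathcal T$. As the spaces are finite dimensional, $\|X\|\le C\|\mathcal T_N(X)\|$ for large $N$.

Rotation invariance gives $\langle\Psi_N,\Lambda_N\Psi_N\rangle=0=\langle\Omega,\Lambda\Omega\rangle$. Together with (5.1) and (5.2), this shows that $\mathcal T_N(U_N^*\Lambda_NU_N)\to\mathcal T(\Lambda_E)$. Hence $\mathcal T_N(U_N^*\Lambda_NU_N-\Lambda_E)\to0$, and the theorem follows. ∎

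**Remark 5.1.** The blocks $2\Pi^{\Delta+1}\Lambda_{N,i}\Pi^\Delta$ and their adjoints converge to the blocks of $\mathsf P_i$ and $\mathsf K_i$. Rotations are intertwined exactly. Since the generators shift $\Delta$ by at most one, every product of these approximate generators converges on each fixed energy subspace. In particular, the relations of $\mathfrak{so}(3,2)$ hold in the limit.

## 6 Approximation of correlation functions

*Proof of Theorem C.* By (4.6), $\|\phi_N(f)\Pi_E\|\le C_f(1+E)^6$ for all $E\ge0$, uniformly in large $N$. Decomposing the spectrum of $D_N$ into unit intervals, we obtain for $t>0$
$$\sup_N\|\phi_N(f)e^{-tD_N}\|<\infty,\qquad \lim_{E\to\infty}\sup_N\|\phi_N(f)e^{-tD_N}(1-\Pi_E)\|=0 .$$
The corresponding statements for $\phi(f)$ and $D$ are standard Fock-space estimates.

Write the correlation function as a product of factors $\phi_N(f_j)e^{-t_jD_N}$, using $e^{-D_N}\Psi_N=\Psi_N$ for the last one. We may insert $\Pi_E$ after each factor, with an error that vanishes as $E\to\infty$, uniformly in $N$. For fixed $E\in\frac14+\frac12\mathbb N_0$, the truncated expression converges by Theorem A. Letting $E\to\infty$ proves convergence.

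The limit obeys Wick's theorem. Its two-point kernel is
$$\sum_\mu\frac{e^{-\omega_\mu t}}{2\omega_\mu}Y_\mu(x)Y_\mu(y)=(2\cosh t-2x\cdot y)^{-1/2},$$
by the addition theorem and the generating function of the Legendre polynomials. This is the two-point function of a scalar primary of dimension $\frac12$ on $\mathbb R\times S^2$. ∎
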